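\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{TA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{Interior smoothness of carrying simplices of strongly competitive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the regularity of the carrying simplex of a system of $n$ competing species
\begin{equation*}
\dot x_i=x_if_i(x),\qquad x\in\R^n_+,\quad 1\le i\le n,\tag{E}
\end{equation*}
where $f$ is of class $C^1$ and $\partial f_i/\partial x_j<0$ for $i\ne j$. Under standard assumptions, all nonzero solutions approach an invariant Lipschitz hypersurface $\Sigma$, the carrying simplex. Our main result (Theorem~\ref{main}) is that $\Sigma$ is always of class $C^1$ in the open orthant. If $f$ is smooth, and the effects of any one species on the $n$ growth rates differ by a factor of at most $K$, then $\Sigma$ is there of class $C^r$ for every $r<(K+1)/(K-1)$ (Theorem~\ref{higher}). This bound is sharp for every $K>1$.

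M.~W. Hirsch constructed $\Sigma$ in his 1988 paper~\cite{H1} and raised the question of its smoothness. Sufficient conditions were found by Brunovsk\'y~\cite{Br}, Mierczy\'nski~\cite{M1,M3} and Bena\"{\i}m~\cite{Be}. A theorem of Tere\v{s}\v{c}\'ak~\cite{Te} applies to those parts of $\Sigma$ whose backward orbits stay away from the boundary of the orthant. For maps, Jiang, Mierczy\'nski and Wang~\cite{JMW} characterized the neatly embedded $C^1$ carrying simplices by Lyapunov exponents on the boundary, and Mierczy\'nski~\cite{M5} proved that convex ones are $C^1$.

Some condition is needed for smoothness of the whole of $\Sigma$, which can have peaks on the boundary~\cite{M4}. Since interior orbits may accumulate on the boundary in backward time, such singularities could conceivably spread inwards. To our knowledge it has remained open whether the interior of $\Sigma$ can be singular, even for three Lotka--Volterra species; compare~\cite{Ba,MNR}.

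The method comes from Mierczy\'nski's work~\cite{M2} on parabolic Dirichlet problems. There the Green's function degenerates at the boundary, but in a norm with the right vanishing weight the solution operators focus the positive cone uniformly. Together with exponential separation, this makes the globally positive solution unique up to a factor. In our problem the weights are the coordinates $x_j$, and a normal to $\Sigma$, carried along an orbit, is a globally positive solution of an adjoint equation. Its uniqueness gives the tangent plane. (Logarithmic distances have been used before to prove the existence of $\Sigma$; see~\cite{MB}.)

Section~\ref{Basic} fixes the assumptions and estimates the weighted linearization. Section~\ref{Positive} treats focusing, exponential separation and uniqueness. Section~\ref{Smooth} contains the smoothness theorems and two examples marking their limits. The Appendix covers maps and periodic systems.

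\section{Basic properties of the linearization}\label{Basic}

Let $\norm{\cdot}$ be the maximum norm, $e_j$ the standard basis and $\one=(1,\dots,1)^{\top}$. Inequalities, quotients, exponentials and logarithms of vectors are taken coordinatewise, and $v\gg0$ means $\min v>0$. Put $\osc v:=\max v-\min v$. The letters $c,C$ denote positive constants that are uniform over $\Sigma$ and in time, and $a\asymp b$ means $ca\le b\le Ca$. For noninteger $r$, $C^r$ is the usual H\"older class.

Write $\varphi_t$ for the local flow of (E) and $a_{ij}:=-\partial f_i/\partial x_j$. We assume that $f\in C^1(\R^n_+,\R^n)$ and that:
\begin{description}
\item{(A1)} $a_{ij}(x)>0$ for $i\ne j$ and $x\in\R^n_+$;
\item{(A2)} some compact set attracts all bounded sets, and $f(0)\gg0$;
\item{(A3)} $a_{ii}(x)>0$ for all $i$ at every nonzero equilibrium $x$.
\end{description}
These hold for every Lotka--Volterra system
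\begin{equation}\label{LV}
f_i(x)=b_i\Bigl(1-\sum_j c_{ij}x_j\Bigr),\qquad b_i>0,\ c_{ij}>0.
\end{equation}
They are inherited by the subsystem on each face of $\R^n_+$.

\begin{theorem}[Hirsch {\cite[Thm.~1.7]{H1}}]\label{Hirsch}
There is a compact invariant set $\Sigma\subset\R^n_+\setminus\{0\}$ such that:
\begin{description}
\item{\em(i)} each ray from the origin in $\R^n_+$ meets $\Sigma$ exactly once;
\item{\em(ii)} in no face of $\R^n_+$, the whole orthant included, are two points of $\Sigma$ strictly ordered in all coordinates of that face;
\item{\em(iii)} each nonzero solution is asymptotic to a solution in $\Sigma$.
\end{description}
\end{theorem}

Let $\Sigma^\circ:=\{x\in\Sigma:x\gg0\}$ and $H:=\{s\in\R^n:\sum_i s_i=0\}$. In the coordinates $z=\log x$, rays become lines parallel to $\one$. Hence
\begin{equation}\label{graph}
\log\Sigma^\circ=\{z_s:s\in H\},\qquad z_s:=s+h(s)\one,
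\end{equation}
for a function $h:H\to\R$. By (ii), $|h(s)-h(s')|\le\norm{s-s'}$.

From now on time runs backwards: we put $x(t):=\varphi_{-t}(x)$. In logarithmic coordinates the reversed system is $\dot z=-f(e^z)$, with linearization
\begin{equation}\label{V}
\dot\xi_i=\sum_{j=1}^n a_{ij}(x(t))\,x_j(t)\,\xi_j .
\end{equation}
Equation \eqref{V} makes sense for every $x\in\Sigma$, including boundary points. Let $\Phi_t(x)$ be its fundamental matrix, with $\Phi_0=I$, and let $L(x):=\Phi_1(x)$. Then $\Phi$ is continuous and
\[
\Phi_{t+t'}(x)=\Phi_{t'}(x(t))\,\Phi_t(x).
\]
Differentiating $f(x(t))$ shows that
\begin{equation}\label{field}
f(x(t))=\Phi_t(x)f(x).
\end{equation}

\begin{lemma}\label{entries}
For $t\ge0$ the matrix $\Phi_t(x)$ is nonnegative with positive diagonal. For $x\in\Sigma$ and all $i,j$,
\begin{equation}\label{L}
x_j(1)\asymp x_j,\qquad L_{ij}(x)\ge cx_j,\qquad |L_{ij}(x)-\delta_{ij}|\le Cx_j .
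\end{equation}
\end{lemma}
\begin{proof}
The off-diagonal coefficients of \eqref{V} are nonnegative and all coefficients are bounded. So $\Phi_t\ge0$ and $(\Phi_t)_{jj}\ge e^{-Ct}$; in particular $L_{jj}\ge cx_j$. As $f$ is bounded on $\Sigma$, we have $x_j(t)\asymp x_j$ for $0\le t\le1$.

Let $\xi(t)=\Phi_t(x)e_j$. For $i\ne j$, (A1) gives $\dot\xi_i\ge-C\xi_i+cx_j$ on $[0,1]$, whence $L_{ij}\ge cx_j$. Finally, $\xi-e_j$ vanishes at $t=0$ and solves \eqref{V} with a forcing term of norm at most $Cx_j$.
\end{proof}

\section{Positive solutions}\label{Positive}

In this section $k$ and $l$ are nonnegative integers. Our first goal is exponential separation with constants that do not deteriorate at the boundary.

\begin{theorem}\label{separation}
There are nonnegative row vectors $\ell_x$, continuous in $x\in\Sigma$, with $\ell_x\one=1$, and constants $\mu,\kappa_0>0$ and $\tau\in(0,1)$, with the following properties. Put $\lambda_k(x):=\ell_{x(k)}\Phi_k(x)\one$. Then:
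\begin{description}
\item{\em(i)} $\ell_{x(k)}\Phi_k(x)=\lambda_k(x)\ell_x$;
\item{\em(ii)} every coordinate of $\Phi_k(x)\one$ is $\asymp\lambda_k(x)$, and $\lambda_k(x)\ge ce^{\mu k}$;
\item{\em(iii)} $\norm{\Phi_k(x)v}\le C\lambda_k(x)^{\tau}\norm{v}$ whenever $\ell_xv=0$;
\item{\em(iv)} $cx_j\le\ell_xe_j\le Cx_j^{\kappa_0}$.
\end{description}
\end{theorem}

The proof rests on two lemmas. For $x\in\Sigma$ and $v\in\R^n$ put
\[
w(t):=\Phi_t(x)\one,\qquad \varrho(t):=\frac{\Phi_t(x)v}{w(t)},
\]
\[
S_k:=\sum_jx_j(k)w_j(k),\qquad \sigma_k:=1+\sum_{l<k}S_l .
\]
By \eqref{L},
\begin{equation}\label{wS}
cS_k\le w_i(k+1)\le w_i(k)+CS_k .
\end{equation}
It follows that $\max w(k)\le C\sigma_k$ and $\sigma_{k+1}\le C\sigma_k$.

\begin{lemma}\label{focus}
The intervals $[\min\varrho(k),\max\varrho(k)]$ are nested, and there is $\gamma\in(0,1)$, independent of $x$, such that
\[
\osc\varrho(k)\le\sigma_k^{-\gamma}\osc v .
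\]
\end{lemma}
\begin{proof}
We have $\varrho(k+1)=\Pi\varrho(k)$, where $\Pi$ is the stochastic matrix
\[
\Pi_{ij}=\frac{L_{ij}(x(k))\,w_j(k)}{w_i(k+1)}\ge\frac{c\,x_j(k)w_j(k)}{\sigma_{k+1}} .
\]
So the intervals are nested. The lower bound does not depend on $i$. Subtracting it from each row, as in Doeblin's classical argument, we obtain
\[
\osc\varrho(k+1)\le(1-cS_k/\sigma_{k+1})\osc\varrho(k).
\]
Since $\sigma_{k+1}/\sigma_k$ is bounded,
\[
S_k/\sigma_{k+1}=1-\sigma_k/\sigma_{k+1}\ge c\log(\sigma_{k+1}/\sigma_k).
\]
Now use $1-y\le e^{-y}$ and multiply over $k$.
\end{proof}

In the next lemma we compare positive solutions with the vector field, an idea also used in~\cite{Be}.

\begin{lemma}\label{growth}
There is $\mu>0$ such that $\min w(k)\ge ce^{\mu k}$ for all $x\in\Sigma$. Moreover, $w_i(k)\asymp\sigma_k$ for all $i$.
\end{lemma}
\begin{proof}
Fix $x\in\Sigma$. We first show that $(S_k)$ is unbounded. Suppose it is bounded, and take $v=f(x)$. By \eqref{field},
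\begin{equation}\label{speed}
|x_j(k)f_j(x(k))|\le S_k\norm{\varrho(k)} .
\end{equation}
If $(\sigma_k)$ is bounded, then $S_k\to0$, so the right-hand side tends to zero. Otherwise Lemma~\ref{focus} gives $\varrho(k)\to\theta\one$ for some $\theta\in\R$. If $\theta=0$, the right-hand side again tends to zero. If $\theta\ne0$, then all coordinates of $f(x(k))$ have the same sign for some $k$. By \eqref{field} this persists, so $x(t)$ is eventually monotone and converges.

In every case the limit set of $x(t)$ as $t\to\infty$ consists of equilibria in $\Sigma$. By (A1) and (A3), all $a_{ij}(x(t))$ are therefore bounded below by a positive number for large $t$. So is $\sum_jx_j(t)$. Equation \eqref{V} then forces $\min w(t)\to\infty$. As $S_k\ge c\min w(k)$, this is a contradiction.

Put $m_k(x):=\min\Phi_k(x)\one$. These functions are continuous and positive, and
\[
m_{k+l}(x)\ge m_k(x)\,m_l(x(k)).
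\]
By \eqref{wS} and the above, each $x$ has some $k\ge1$ with $m_k(x)>2$. By compactness, $k$ can be chosen below a fixed bound. Concatenating such time intervals gives $m_k\ge ce^{\mu k}$.

Finally, for $l<k$,
\[
S_l\le Cm_{l+1}(x)\le Ce^{-\mu(k-l-1)}m_k(x).
\]
Summation yields $\sigma_k\le C\min w(k)$. The bound $\max w(k)\le C\sigma_k$ was noted above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
By the two lemmas, $\varrho(k)$ converges to a multiple of $\one$, uniformly for $x\in\Sigma$ and $\norm v\le1$. Call the limit $(\ell_xv)\one$. Then $\ell_x$ is linear, nonnegative and continuous in $x$, and $\ell_x\one=1$.

As $l\to\infty$,
\[
\frac{\Phi_{k+l}(x)v}{\Phi_l(x(k))\one}\to\bigl(\ell_{x(k)}\Phi_k(x)v\bigr)\one .
\]
Dividing by the same relation for $v=\one$ gives (i). The number $\lambda_k(x)$ is an average of the $w_i(k)$, so $\lambda_k\asymp\sigma_k$, and (ii) follows.

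If $\ell_xv=0$, all the intervals of Lemma~\ref{focus} contain $0$. Hence
\[
\norm{\Phi_k(x)v}\le\max w(k)\,\osc\varrho(k)\le C\sigma_k^{1-\gamma}\norm v,
\]
which is (iii) with $\tau=1-\gamma$.

The lower bound in (iv) follows from (i) with $k=1$ and \eqref{L}. For the upper bound, write
\[
\Phi_k(x)-I=\sum_{l<k}\Phi_{k-l-1}(x(l+1))\,\bigl(L(x(l))-I\bigr).
\]
By \eqref{L} this gives $\norm{\Phi_k(x)e_j}\le1+C_1^kx_j$ for some $C_1>1$. By (i) and (ii),
\[
\ell_xe_j\le Ce^{-\mu k}(1+C_1^kx_j).
\]
If $0<x_j\le1$, take the largest $k$ with $C_1^kx_j\le1$; this gives (iv) with $\kappa_0=\mu/\log C_1$. If $x_j=0$, let $k\to\infty$. The case $x_j>1$ is trivial.
\end{proof}

The \emph{adjoint equation} along the backward orbit of $x$ is the recursion $p_k=p_{k+1}L(x(k))$, $k\ge0$, for row vectors. A nonzero solution is \emph{globally positive} if $p_k\ge0$ for all $k$. The following is the counterpart of the main theorem of~\cite{M2}.

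\begin{theorem}\label{unique}
For each $x\in\Sigma$, the globally positive solutions of the adjoint equation are exactly the positive multiples of $p_k=\ell_{x(k)}/\lambda_k(x)$.
\end{theorem}
\begin{proof}
This sequence is a solution by Theorem~\ref{separation}(i). For any globally positive solution and any $v$,
\[
p_0v=\sum_i(p_k)_i\,w_i(k)\,\varrho_i(k),\qquad \sum_i(p_k)_i\,w_i(k)=p_0\one .
\]
Letting $k\to\infty$ gives $p_0=(p_0\one)\ell_x$. Since $L$ is invertible, $p_0$ determines the solution.
\end{proof}

We now find the best exponent $\tau$ when the competition coefficients are comparable. Consider the condition that, for some $K>1$ and positive constants $d_1,\dots,d_n$,
\begin{equation*}
0<d_i\,a_{ij}(x)\le K\,d_{i'}\,a_{i'j}(x)\qquad\text{for all $i,i',j$ and $x\in\Sigma$.}\tag{K}
\end{equation*}
The next result is a continuous-time relative of Hopf's inequality for positive kernels~\cite{Ho}.

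\begin{proposition}\label{sharp}
Under {\em(K)}, Theorem~\ref{separation}{\em(iii)} holds with $\tau=(K-1)/(K+1)$.
\end{proposition}
\begin{proof}
In the variables $d_i\xi_i$, which we again call $\xi_i$, equation \eqref{V} reads
\[
\dot\xi_i=\sum_jb_{ij}(t)\nu_j(t)\xi_j,\qquad 1\le b_{ij}\le K,\quad \nu_j\ge0,
\]
with continuous coefficients. In this proof $w$ is the solution of this equation with $w(0)=\one$. It is comparable to the former $w$, so $\norm{w(k)}\asymp\lambda_k(x)$.

Let $\xi$ correspond to a nonzero $v\in\ker\ell_x$, scaled so that $\norm{\xi(0)}=1$. Put $M=\max(\xi/w)$ and $m=\min(\xi/w)$. By positivity, $M$ is nonincreasing and $m$ is nondecreasing, with $-1\le m<M\le1$. Also $m\le0\le M$, by Theorem~\ref{separation}(i). It thus suffices to prove
\begin{equation}\label{goal}
M-m\le C\norm w^{-2/(K+1)} .
\end{equation}

Write $\xi_j/w_j=\theta_jM+(1-\theta_j)m$ with $0\le\theta_j\le1$, and set
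\[
\alpha=\sum_j\nu_jw_j\theta_j,\qquad \beta=\sum_j\nu_jw_j(1-\theta_j),\qquad \Lambda=\frac{K+1}{K-1},
\]
\[
A=1+\int_0^t\alpha,\quad B=1+\int_0^t\beta,\quad p=\Lambda+\int_0^t\alpha M,\quad q=\Lambda-\int_0^t\beta m,
\]
\[
u_1=KA+B,\qquad u_2=A+KB,\qquad Y=pB+qA .
\]
Fix $t$ and choose $i$ with $\xi_i(t)=M(t)w_i(t)$. For $s\le t$ we have $m(s)\le M(t)\le M(s)$. Integrating the equation for $\xi_i-M(t)w_i$ over $[0,t]$ therefore gives
\begin{align*}
0&\le1-M(t)+K\int_0^t\alpha(s)\bigl(M(s)-M(t)\bigr)\,ds+\int_0^t\beta(s)\bigl(m(s)-M(t)\bigr)\,ds\\
&=Kp-q-u_1M(t)+K\bigl(M(t)-1\bigr).
\end{align*}
The same argument applies to $-\xi$. Thus
\begin{equation}\label{Mm}
M\le\frac{Kp-q}{u_1},\qquad -m\le\frac{Kq-p}{u_2},\qquad M-m\le(K^2-1)\frac{Y}{u_1u_2},
\end{equation}
the third inequality being the sum of the first two. In particular $Y>0$.

By \eqref{Mm},
\[
\dot Y=\alpha(MB+q)+\beta(p-mA)\le KY\Bigl(\frac\alpha{u_1}+\frac\beta{u_2}\Bigr).
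\]
Since $\dot u_1=K\alpha+\beta$ and $\dot u_2=\alpha+K\beta$, it follows that
\[
\frac{d}{dt}\log\frac{Y}{u_1u_2}\le-\Bigl(\frac\beta{u_1}+\frac\alpha{u_2}\Bigr).
\]
On the other hand, $u_1$ and $u_2$ are nondecreasing and $2u_1u_2\le u_1^2+u_2^2$, so
\begin{align*}
(K^2-1)\Bigl(\frac\beta{u_1}+\frac\alpha{u_2}\Bigr)
&=K\,\frac{u_1\dot u_1+u_2\dot u_2}{u_1u_2}-\frac{d}{dt}\log(u_1u_2)\\
&\ge\frac{d}{dt}\Bigl(K\log(u_1^2+u_2^2)-\log(u_1u_2)\Bigr).
\end{align*}
The integral of the last expression over $[0,t]$ is at least $(K-1)\log(u_1u_2)-C$. Hence $M-m\le C(u_1u_2)^{-1/(K+1)}$. Finally, $\norm w\le K(A+B)\le K\min\{u_1,u_2\}$, and \eqref{goal} follows.
\end{proof}

\section{Smoothness}\label{Smooth}

\begin{theorem}\label{main}
Under {\em(A1)--(A3)}, $\Sigma^\circ$ is a $C^1$ hypersurface. Its tangent space at $x$ is $\{v:\ell_x(v/x)=0\}$. Likewise, the part of $\Sigma$ in any open face of $\R^n_+$ is a $C^1$ hypersurface of that face.
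\end{theorem}
\begin{proof}
Let $s$ be a point at which the Lipschitz function $h$ of \eqref{graph} is differentiable. Put $x=\exp z_s$ and
\[
V=\{u+(Dh(s)u)\one:u\in H\}.
\]
Each $v\in V$ is the initial velocity of a curve in $\log\Sigma^\circ$. By invariance, so is $\Phi_k(x)v$. By Theorem~\ref{Hirsch}(ii), the hyperplane $\Phi_k(x)V$ therefore contains no vector $\gg0$. Hence it is the kernel of a nonzero row vector $p_k\ge0$.

After rescaling, $(p_k)$ is a globally positive solution of the adjoint equation. Theorem~\ref{unique} gives $V=\ker\ell_x$, that is,
\begin{equation}\label{Dh}
Dh(s)=-\ell_{\exp z_s}|_H .
\end{equation}
By Rademacher's theorem this holds for almost every $s$. The right-hand side is continuous, so $h$ is of class $C^1$ and \eqref{Dh} holds everywhere. For a face, apply the result to the corresponding subsystem.
\end{proof}

Note that $Dh$ is uniformly continuous, because $\ell$ is continuous on the compact set $\Sigma$ and $s\mapsto\exp z_s$ is Lipschitz.

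The boundary singularities found in~\cite{M4} can always be removed by a change of variables. Let $\Delta:=\{\theta\in\R^n_+:\sum_i\theta_i=1\}$.

\begin{theorem}\label{boundary}
Let $0<\kappa<\kappa_0$. In the coordinates $y_i=x_i^\kappa$ the carrying simplex is $\{\rho(\theta)\theta:\theta\in\Delta\}$, where $\rho$ is of class $C^1$ on the closed simplex $\Delta$. It meets each hyperplane $\{y_j=0\}$ orthogonally.
\end{theorem}
\begin{proof}
The change of variables maps rays to rays. So $\rho$ exists and, by compactness, is continuous. At interior points the tangent space is the kernel of the row vector $N$ with entries $N_j=\ell_xe_j/x_j^\kappa$. Since $Ny=1$, we get $d\rho=-\rho^2N\,d\theta$ in the interior of $\Delta$. By Theorem~\ref{separation}(iv), $N$ extends continuously to the boundary, with $N_j=0$ where $y_j=0$. Both assertions follow.
\end{proof}

We pass to higher regularity. The condition $r\tau<1$ below is the familiar gap condition of invariant manifold theory~\cite{HPS}. Since $\log\Sigma^\circ$ is not compact, we include a proof.

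\begin{theorem}\label{higher}
Let $r>1$ be a noninteger and let $f$ be of class $C^r$. If Theorem~\ref{separation}{\em(iii)} holds with some $\tau<1/r$, then $\Sigma^\circ$ is of class $C^r$. In particular:
\begin{description}
\item{\em(i)} if $Df$ is locally H\"older continuous, then $\Sigma^\circ$ is of class $C^{1+\alpha}$ for some $\alpha>0$;
\item{\em(ii)} under {\em(K)}, $\Sigma^\circ$ is of class $C^r$ provided that $r<(K+1)/(K-1)$.
\end{description}
\end{theorem}
\begin{proof}
\emph{Step 1: choice of a time step.} Let $G$ be $\varphi_{-k}$ written in logarithmic coordinates. Define $T:H\to H$ by $G(z_s)=z_{T(s)}$, and put $\lambda(s):=\lambda_k(\exp z_s)$. By \eqref{Dh} and Theorem~\ref{separation}, $\norm{DT(s)}\le C\lambda(s)^\tau$ and $\lambda(s)\ge ce^{\mu k}$. As $\tau<1/r$, we can fix $k$ so large that
\begin{equation}\label{b}
b(s):=(\lambda(s)/4)^{1/r}\ge2,\qquad \norm{DT(s)}\le b(s)/2 .
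\end{equation}
Constants may now depend on $k$. The function $b$ has a finite supremum $\bar b$.

The field $f\circ\exp$ has bounded $C^r$ norm on each set $\{z\le C\one\}$. So $G$ is defined on a uniform neighbourhood of $\log\Sigma^\circ$, with uniform $C^{r-1}$ bounds on $DG$.

\emph{Step 2: candidate Taylor polynomials.} Let $m=\lfloor r\rfloor$. We look for polynomials $P_s=P_s^1+\dots+P_s^m$ on $H$, with $P^j_s$ homogeneous of degree $j$ and bounded in $s$, and with $P_s^1=Dh(s)$. Given these, put
\[
E_s(z_s+u+y\one):=y-P_s(u),\qquad u\in H,\ y\in\R .
\]
By \eqref{Dh}, $DE_s(z_s)=\ell_{\exp z_s}$. We require that, uniformly in $s$,
\begin{equation}\label{jet}
E_{T(s)}\bigl(G(z_s+u+P_s(u)\one)\bigr)=O(\norm u^r)\qquad\text{as }u\to0 .
\end{equation}
The left-hand side is uniformly $C^r$ in $u$, so its Taylor terms of degree at most $m$ have to vanish. Those of degree $0$ and $1$ vanish by invariance. The term of degree $j\ge2$ is
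\[
\lambda(s)P^j_s(u)-P^j_{T(s)}(DT(s)u)+R^j_s(u),
\]
where $R^j_s$ involves only derivatives of $G$ and the parts of $P_s$ and $P_{T(s)}$ of lower degree. By \eqref{b}, $\norm{DT(s)}^j/\lambda(s)\le1/4$. The contraction principle, applied successively for $j=2,\dots,m$, therefore gives bounded families $(P^j_s)_{s\in H}$ for which these terms vanish.

\emph{Step 3: the remainder.} Put
\[
e(s,u):=h(s+u)-h(s)-P_s(u)=E_s(z_{s+u}),\qquad u':=T(s+u)-T(s).
\]
The derivative of $E_{T(s)}\circ G$ at $z_s$ in the direction $\one$ is $\lambda(s)$. By uniform continuity it exceeds $\lambda(s)/2$ in a uniform neighbourhood of $z_s$. The map $DT$ is also uniformly continuous. Using \eqref{b}, \eqref{jet} and the mean value theorem, we find $\delta>0$ such that, for $\norm u\le\delta$,
\begin{equation}\label{recursion}
\norm{u'}\le b(s)\norm u,\qquad |e(s,u)|\le\frac2{\lambda(s)}|e(T(s),u')|+C\norm u^r .
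\end{equation}
For $\epsilon>0$ let
\[
\Theta_\epsilon:=\sup\Bigl\{\frac{|e(s,u)|}{\max\{\norm u,\epsilon\}^r}:s\in H,\ \norm u\le\bar b\delta\Bigr\}<\infty .
\]
For $\norm u\le\delta$ the quotient is at most $\Theta_\epsilon/2+C$, by \eqref{recursion} and $2b^r/\lambda=1/2$. For $\delta<\norm u\le\bar b\delta$ it is bounded independently of $\epsilon$. So $\Theta_\epsilon\le C$ for all $\epsilon$, and hence $|e(s,u)|\le C\norm u^r$ for $\norm u\le\delta$.

\emph{Step 4: conclusion.} Let $Q_s(\cdot):=h(s)+P_s(\cdot-s)$. For $s'$ close to $s$, Step~3 gives $|Q_s-Q_{s'}|\le C\norm{s-s'}^r$ on the ball of radius $\norm{s-s'}$ about $s'$. All norms on the polynomials of degree at most $m$ are equivalent, so by scaling
\[
\norm{D^jQ_s(s')-D^jQ_{s'}(s')}\le C\norm{s-s'}^{r-j},\qquad 0\le j\le m .
\]
By induction on $j$, $D^jh(s)$ exists and equals $D^jQ_s(s)$. The case $j=m$ then shows that $h\in C^r$.

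Assertion (i) follows by taking $r$ close to $1$, and (ii) follows from Proposition~\ref{sharp}.
\end{proof}

For the system \eqref{LV} we may take $d_i=1/b_i$. Thus, for instance, $\Sigma^\circ$ is of class $C^2$ whenever $c_{ij}<3c_{i'j}$ for all $i,i',j$, whatever the growth rates and the number of species.

The exponent in (ii) cannot be raised. Planar systems with equal growth rates are explicitly solvable (compare~\cite{CB}), and they supply the example.

\begin{proposition}\label{optimal}
Let $K>1$ and $r_*=(K+1)/(K-1)$. The system
\[
\dot x_1=x_1(1-Kx_1-x_2),\qquad \dot x_2=x_2(1-x_1-Kx_2)
\]
satisfies {\em(K)}, and $\Sigma^\circ$ is not of class $C^r$ for any $r>r_*$.
\end{proposition}
\begin{proof}
Condition (K) holds with $d_1=d_2=1$. Use the coordinates $g=2\sqrt{x_1x_2}$ and $q=(x_1-x_2)/g$. Rays are the lines $q=\mathrm{const}$, and $x_1+x_2=g\sqrt{1+q^2}$. The system becomes
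\[
\dot g=g\Bigl(1-\frac{K+1}2(x_1+x_2)\Bigr),\qquad \dot q=-\frac{K-1}2(x_1+x_2)\,q .
\]
So $\Sigma^\circ$ is the graph of a bounded function $g(q)$ satisfying
\[
qg'=r_*g-(r_*-1)(1+q^2)^{-1/2}.
\]
The homogeneous solutions $|q|^{r_*}$ are unbounded, so
\[
g(q)=(r_*-1)\int_1^\infty u^{-r_*-1}(1+q^2u^2)^{-1/2}\,du .
\]

Let $m$ be the integer with $2m-2<r_*\le2m$. For $y>0$, the Taylor remainder of $(1+y)^{-1/2}$ after degree $m-1$ has constant sign and modulus $\asymp\min\{y^m,y^{m-1}\}$. Hence there is an even polynomial $P$ with
\[
|g(q)-P(q)|\asymp|q|^{r_*}\int_{|q|}^\infty t^{-r_*-1}\min\{t^{2m},t^{2m-2}\}\,dt .
\]
As $q\to0$, this is of exact order $|q|^{r_*}$ if $r_*<2m$, and $|q|^{r_*}\log(1/|q|)$ if $r_*=2m$.

If the even function $g$ were $C^r$ with $r>r_*$, it would equal an even polynomial $\tilde P$ up to $o(|q|^{r_*})$. The even polynomial $\tilde P-P$ would then have one of these two exact orders, which is impossible.
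\end{proof}

Nor can (A1) be weakened to the requirement that $(a_{ij})$ be nonnegative and irreducible. In that case the role of $\Sigma$ is played by the boundary, relative to $\R^n_+$, of the global attractor.

\begin{proposition}\label{crease}
Let $\epsilon=1/10$, and let $\Gamma$ be the global attractor of {\em(E)} with
\[
f_1=1-x_1-\epsilon x_3,\qquad f_2=1-x_2-\epsilon x_3,\qquad f_3=1-\epsilon x_1-\epsilon x_2-x_3 .
\]
The boundary of $\Gamma$ fails to be differentiable along an arc in the open orthant.
\end{proposition}
\begin{proof}
The set $\Gamma\subset[0,1]^3$ consists of the points with bounded backward orbit. The reversed flow preserves order, so $0\le y\le y'\in\Gamma$ implies $y\in\Gamma$. Hence no two boundary points of $\Gamma$ in the open orthant are strictly ordered.

The equilibrium $(1,1,0)$ has eigenvalues $-1,-1,1-2\epsilon$. Its unstable manifold contains an orbit in the open orthant, lying in $\Gamma\cap\{x_1=x_2\}$. Let $x$ be any point of this orbit with $x_3<1/4$, and let $v=(1,-1,0)^\top$. We claim that $\Gamma$ contains no family $y^\delta$ with
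\begin{equation}\label{family}
\log y^\delta=\log x+\delta v+o(\delta),\qquad \delta\downarrow0 .
\end{equation}

For $y\in\Gamma$ with $y\gg0$, the function $u=1/y_1(t)$ solves $\dot u=(1-\epsilon y_3)u-1$. As $u$ stays positive,
\[
\frac1{y_1}\ge U(y):=\int_0^\infty\exp\Bigl(-t+\epsilon\int_0^ty_3(s)\,ds\Bigr)dt .
\]
Equality holds when $u$ is bounded, in particular for $y=x$.

Suppose that \eqref{family} holds. Since $x_1(t)=x_2(t)$, the solution of \eqref{V} starting at $v$ remains a multiple of $v$. Thus $y_3^\delta(t)-x_3(t)=o(\delta)$ for each $t$. Gronwall's inequality gives
\[
\norm{\log y^\delta(t)-\log x(t)}\le C\delta e^{1.2t}.
\]
Also $y^\delta_3(t)$ and $x_3(t)$ are at most $e^{-0.55t}$, because $f_3\ge0.55$ on the part of $\Gamma$ where the third coordinate is at most $1/4$. So $|y_3^\delta(t)-x_3(t)|\le C\delta e^{0.65t}$. By dominated convergence, $U(y^\delta)=1/x_1+o(\delta)$. But $1/y_1^\delta=(1-\delta)/x_1+o(\delta)$. This contradiction proves the claim.

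In particular $x$ lies on the boundary of $\Gamma$. A tangent plane at $x$, in logarithmic coordinates, would be invariant under the exchange of $x_1$ and $x_2$ and would not contain $\one$. It would therefore contain $v$, contrary to the claim.
\end{proof}

\section*{Appendix: Maps and periodic systems}

Let $F_i(x)=x_ig_i(x)$, where $g:\R^n_+\to(0,\infty)^n$ is of class $C^1$. Suppose that $F$ has a carrying simplex. By this we mean a compact set $\Sigma\subset\R^n_+\setminus\{0\}$ that has properties (i) and (ii) of Theorem~\ref{Hirsch} and is mapped homeomorphically onto itself. Existence criteria are given in~\cite{H2,MB,RH,WJ}. Put
\[
Z_{ij}(x):=-x_j\,\frac{\partial\log g_i}{\partial x_j}(x),
\]
and consider the following two standard situations.
\begin{description}
\item{(M1)} On $\Sigma$, all $\partial g_i/\partial x_j$ are negative and the spectral radius of $Z$ is less than one.
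\item{(M2)} $F$ is the period map of a time-periodic system (E) in which $f$ and $D_xf$ are continuous and all $\partial f_i/\partial x_j$ are negative.
\end{description}

\begin{TA}
Under {\em(M1)} or {\em(M2)}, the conclusions of Theorems~\ref{main} and~\ref{boundary} hold. So does Theorem~\ref{higher}{\em(i)}, if $Dg$ is locally H\"older continuous. Under {\em(M2)}, Theorem~\ref{higher}{\em(ii)} also holds, provided that $f$ is $C^r$ in $x$ uniformly in $t$ and {\em(K)} is satisfied for all $t$ and $x$.
\end{TA}
\begin{proof}
Put $x(k):=(F|_\Sigma)^{-k}(x)$; then $x_j(1)\asymp x_j$. In logarithmic coordinates $F$ has derivative $I-Z$. Accordingly, let $L(x):=(I-Z(x(1)))^{-1}$ and $\Phi_k(x):=L(x(k-1))\cdots L(x)$.

Under (M1), $Z=W\diag(x)$, where $W$ is continuous with positive entries, and $(I-Z)^{-1}\ge I$ is bounded on $\Sigma$. The identity $(I-Z)^{-1}=I+(I-Z)^{-1}Z$ gives
\[
cx_j\le L_{ij}(x)-\delta_{ij}\le Cx_j .
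\]
Under (M2) the same bounds follow from \eqref{V} as in Lemma~\ref{entries}, since now all $a_{ij}$ are positive.

In both cases \eqref{L} holds and $L\one\ge(1+c)\one$. The latter inequality gives the first assertion of Lemma~\ref{growth} at once. The rest of the proofs of Theorems~\ref{separation} and~\ref{unique} uses only \eqref{L}.

The proofs in Section~\ref{Smooth} also need the backward map near $\log\Sigma^\circ$. Near this set the derivative $I-Z$ is uniformly continuous and has a bounded inverse. So $F$ has local inverses on logarithmic balls of a fixed radius, with uniform $C^r$ bounds when $g\in C^r$. Over a small ball in $H$ the graph \eqref{graph} is connected, so on it the local inverse agrees with the continuous map $(F|_\Sigma)^{-1}$. The proofs therefore apply unchanged. Both (M1) and (M2) pass to faces.

Finally, the proof of Proposition~\ref{sharp} does not use that the system is autonomous, which gives the last assertion.
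\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S. Baigent, Geometry of carrying simplices of 3-species competitive Lotka--Volterra systems, {\em Nonlinearity\/} \textbf{26} (2013), 1001--1029.

\bibitem{Be} M. Bena\"{\i}m, On invariant hypersurfaces of strongly monotone maps, {\em J. Differential Equations\/} \textbf{137} (1997), 302--319.

\bibitem{Br} P. Brunovsk\'y, Controlling nonuniqueness of local invariant manifolds, {\em J. Reine Angew. Math.\/} \textbf{446} (1994), 115--135.

\bibitem{CB} A. Ching and S. Baigent, The balance simplex in non-competitive 2-species scaled Lotka--Volterra systems, {\em J. Biol. Dyn.\/} \textbf{13} (2019), 128--147.

\bibitem{H1} M. W. Hirsch, Systems of differential equations which are competitive or cooperative. III. Competing species, {\em Nonlinearity\/} \textbf{1} (1988), 51--71.

\bibitem{H2} M. W. Hirsch, On existence and uniqueness of the carrying simplex for competitive dynamical systems, {\em J. Biol. Dyn.\/} \textbf{2} (2008), 169--179.

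\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, ``Invariant Manifolds,'' Lecture Notes in Math. \textbf{583}, Springer, Berlin--New York, 1977.

\bibitem{Ho} E. Hopf, An inequality for positive linear integral operators, {\em J. Math. Mech.\/} \textbf{12} (1963), 683--692.

\bibitem{JMW} J. Jiang, J. Mierczy\'nski and Y. Wang, Smoothness of the carrying simplex for discrete-time competitive dynamical systems: a characterization of neat embedding, {\em J. Differential Equations\/} \textbf{246} (2009), 1623--1672.

\bibitem{M1} J. Mierczy\'nski, The $C^1$ property of carrying simplices for a class of competitive systems of ODEs, {\em J. Differential Equations\/} \textbf{111} (1994), 385--409.

\bibitem{M2} J. Mierczy\'nski, Globally positive solutions of linear parabolic partial differential equations of second order with Dirichlet boundary conditions, {\em J. Math. Anal. Appl.\/} \textbf{226} (1998), 326--347.

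\bibitem{M3} J. Mierczy\'nski, On smoothness of carrying simplices, {\em Proc. Amer. Math. Soc.\/} \textbf{127} (1999), 543--551.

\bibitem{M4} J. Mierczy\'nski, On peaks in carrying simplices, {\em Colloq. Math.\/} \textbf{81} (1999), 285--292.

\bibitem{M5} J. Mierczy\'nski, The $C^1$ property of convex carrying simplices for competitive maps, {\em Ergodic Theory Dynam. Systems\/} \textbf{40} (2020), 1335--1350.

\bibitem{MB} J. Mierczy\'nski and S. Baigent, Existence of the carrying simplex for a retrotone map, {\em J. Difference Equ. Appl.\/} \textbf{30} (2024), 287--319.

\bibitem{MNR} J. Mierczy\'nski, L. Niu and A. Ruiz-Herrera, Linearization and invariant manifolds on the carrying simplex for competitive maps, {\em J. Differential Equations\/} \textbf{267} (2019), 7385--7410.

\bibitem{RH} A. Ruiz-Herrera, Exclusion and dominance in discrete population models via the carrying simplex, {\em J. Difference Equ. Appl.\/} \textbf{19} (2013), 96--113.

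\bibitem{Te} I. Tere\v{s}\v{c}\'ak, Dynamics of $C^1$ smooth strongly monotone discrete-time dynamical systems, preprint, Comenius University, Bratislava, 1994.

\bibitem{WJ} Y. Wang and J. Jiang, Uniqueness and attractivity of the carrying simplex for discrete-time competitive dynamical systems, {\em J. Differential Equations\/} \textbf{186} (2002), 611--632.

\end{thebibliography}
\end{document}
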